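\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\inprod}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}

\title[Density fluctuations in the vortex gas]{Fluctuations of the density in the gas of abelian Higgs vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
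We study Manton's gas of $N$ critically coupled abelian Higgs vortices on a
sphere, whose configurations are distributed according to the volume of the
$L^2$ metric on the moduli space. We prove that at every density below the
Bradlow bound, linear statistics of the vortex positions are asymptotically
Gaussian, with the variance predicted by the Clausius equation of state. This
includes the number of vortices in any smooth domain. For the Higgs field we
prove the corresponding theorem for every metric on the sphere, with no
restriction on the limiting density. We also make the analogy between vortices
and hard rods precise for finite $N$: convex zonal statistics of the two gases
can be coupled with a deterministic error that stays bounded as $N$ grows.
\end{abstract}

\maketitle

\section{Introduction}

Vortices in the abelian Higgs model at critical coupling exert no static
forces on one another. The static $N$-vortex solutions form a moduli space,
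and slow motion of the vortices is modeled by geodesic motion for a natural
K\"ahler metric on that space \cite{Samols}. Manton \cite{Manton93} introduced
the corresponding classical gas, in which the positions of the vortices are
distributed according to the Riemannian volume. The metric is not known
explicitly, but the total volume is a cohomological quantity, and from it
Manton derived the exact equation of state
\begin{equation}\label{E:clausius}
  P=\frac{nT}{1-n}.
\end{equation}
Here $P$ is the pressure, $T$ the temperature, and $n$ the density, in units in
which one vortex takes up unit area. The computation was extended to the torus
in \cite{ShMa} and to all closed surfaces in \cite{MaNa}. See \cite{Baptista}
for other vortex models and \cite{Manton22,MaWa} for the quantum gas.

Equation \eqref{E:clausius} raises two problems which the total volume does
not answer. First, thermodynamics predicts from it that the density has
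Gaussian white noise fluctuations, with variance
$T\,\partial n/\partial P=(1-n)^2$ per vortex. Second, \eqref{E:clausius} is
the equation of state of hard rods on a line \cite{Tonks}. This coincidence was
explained by a T-duality argument in \cite{Eto}, and one would like to know
whether the distributions of the two gases are related as well. The closest
earlier result is due to Rom\~ao \cite{Romao}. He used the Duistermaat--Heckman
formula to compute the partition function in a potential given by the moment
map for rotations of the sphere, which determines the distribution of that one
statistic. For general linear statistics we know of no earlier result, even on
the order of the variance. (The recent preprint \cite{GL} concerns a different
ensemble, namely Ginzburg--Landau Gibbs measures on fields.) In this paper we
solve both problems on the sphere.

Our proofs use infinitesimal symmetries in place of correlation estimates. We
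show that every area-preserving flow on the sphere is shadowed by a
volume-preserving flow on the moduli space, with an error much smaller than the
fluctuations. This reduces the problem to zonal test functions. Those are
treated by stretching the sphere into a long thin tube and comparing
Monge--Amp\`ere masses. Both steps rest on a single estimate of H\"ormander
type.

Several of the ideas have antecedents elsewhere. The first step is a classical
counterpart of the density algebra of Girvin, MacDonald and Platzman
\cite{GMP}. The second adapts the principle that the speed of a K\"ahler
geodesic has a conserved distribution \cite{Berndtsson18}, together with the
description of geodesic rays by Legendre transforms \cite{RoWN}. The use of
H\"ormander's estimate to control a second variation follows
\cite{Berndtsson09}.

We do not treat surfaces of positive genus. Our results on the positions of the
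vortices, unlike those on the Higgs field, also require the round metric and a
limiting density in $(0,1)$.

We now describe the model and state the results. Identify $\Sph$ with
$\C\cup\{\infty\}$, and put
\[
  dd^c=\frac{i}{2\pi}\partial\bar\partial,\qquad
  dv=\frac{i}{2\pi}dz\wedge d\bar z,\qquad
  \omega=dd^c\log(1+|z|^2),
\]
so that $\omega$ is the uniform probability measure. We write $\nu(f)$ for
$\int f\,d\nu$. Given a smooth conformal metric on $\Sph$, let $\tau$ be its
area form divided by $4\pi$, and let
\[
  A=\tau(\Sph)>N,\qquad M=A-N,\qquad \Lambda=A+2.
\]
The \emph{round} case is $\tau=A\omega$. For every configuration
$D=\sum_{j=1}^N\delta_{z_j}$ there is a unique solution $u=\log|\phi|^2$ of the
vortex equation
\begin{equation}\label{E:taubes}
  dd^cu=D+(e^u-1)\tau,
\end{equation}
where $\phi$ is the Higgs field \cite{Bradlow}. The maximum principle gives
$u\le0$. The measure
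\[
  \rho=e^u\tau
\]
has mass $M$, and $2\pi(\tau-\rho)$ is the magnetic field. The configurations
form a copy of $\CP^N$. The $L^2$ metric on it is the $L^2$ norm of an
infinitesimal variation of the gauge and Higgs fields, taken orthogonal to gauge
transformations; a formula appears in section \ref{S:potential}. Throughout,
$D$ is random and is distributed according to the normalized volume of this
metric.

Our first result compares $\rho$ with a gas of hard rods. Let $T_1,\dots,T_N$ be
independent and uniform in $[0,M]$, with order statistics $T_{(j)}$. The
intervals $[T_{(j)}+j,\,T_{(j)}+j+1]$ form a uniformly random configuration of
$N$ non-overlapping unit rods in $[1,\Lambda-1]$, an interval of length $A$. For
a function $g$ on $[0,\Lambda]$, let $H(g)$ be the integral of $g$ over the part
of $[1,\Lambda-1]$ not covered by the rods. Thus
\begin{equation}\label{E:rods}
  H(g)=\int_0^M g\bigl(r+J(r)+1\bigr)\,dr,\qquad J(r)=\#\{i: T_i\le r\}.
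\end{equation}
Let $x=\Lambda|z|^2/(1+|z|^2)$ be the height on the sphere, scaled to have range
$[0,\Lambda]$.

\begin{thm}\label{T:rods}
  Suppose that the metric is round, $N\ge1$ and $A>N$. Let $g$ be smooth and
  convex on $[0,\Lambda]$. Then there is a coupling for which, almost surely,
  \[
    H(g)\le\rho\bigl(g(x)\bigr)\le H(g)+\eps,\qquad
    \eps=M\max_{0\le x\le\Lambda}\frac{x(\Lambda-x)}{\Lambda}\,g''(x).
  \]
\end{thm}

The coupling may depend on $g$. If $g(x)=G(x/\Lambda)$, then
$\eps\le M\norm{G''}_\infty/(4\Lambda)$, which is bounded uniformly in $N$ and
$A$. If $g$ is affine, then $\eps=0$; this is the case solved in \cite{Romao}.

Theorems \ref{T:higgs} and \ref{T:positions} concern test functions with no
symmetry. We begin with the Higgs field, or equivalently the magnetic field.

\begin{thm}\label{T:higgs}
  Fix a smooth positive area form $\mu$ of mass $1$ on $\Sph$, and let
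  $\tau=A\mu$, where $A=A_N>N$ is arbitrary. Then for every smooth
  $f:\Sph\to\R$, as $N\to\infty$,
  \[
    X(f):=\frac{A}{M\sqrt N}\bigl(\rho(f)-M\mu(f)\bigr)
  \]
  converges in distribution to a centered Gaussian random variable with
  variance $\var_\mu f=\mu(f^2)-\mu(f)^2$.
\end{thm}

By linearity, the convergence holds jointly for finitely many test functions.
The theorem includes both the dilute regime $N/A\to0$ and the dissolving regime
$N/A\to1$.

For the positions we allow discontinuous test functions. For
$f\in L^2(\omega)$, let $f_\ell$ be the projection of $f$ onto the spherical
harmonics of degree $\ell$.

\begin{thm}\label{T:positions}
  Suppose that the metric is round and that $N/A\to n\in(0,1)$ as $N\to\infty$.
  Let $f\in L^2(\omega)$ be real and satisfy
  \begin{equation}\label{E:regularity}
    \sum_{k\ge0}2^k\max_{2^k\le\ell<2^{k+1}}\norm{f_\ell}_2^2<\infty.
  \end{equation}
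  Then
  \[
    \frac1{\sqrt N}\Bigl(\sum_{j=1}^Nf(z_j)-N\omega(f)\Bigr)
  \]
  converges in distribution to a centered Gaussian random variable with
  variance $(1-n)^2\var_\omega f$, and its variance converges to the same
  value.
\end{thm}

Condition \eqref{E:regularity} holds for every $f$ in the Sobolev space
$H^{1/2}$. We will check that it also holds for indicators of smooth domains,
which gives the following.

\begin{cor}\label{T:counts}
  In the setting of Theorem \ref{T:positions}, let $U\subseteq\Sph$ be a domain
  with smooth boundary and $0<\omega(U)<1$. Then the number $D(U)$ of vortices
  in $U$ is asymptotically Gaussian, with mean $N\omega(U)$ and
  \[
    \var D(U)=\bigl((1-n)^2+o(1)\bigr)\,N\,\omega(U)\bigl(1-\omega(U)\bigr).
  \]
\end{cor}

In section \ref{S:potential} we state the facts we need from pluripotential
theory, construct a K\"ahler potential for the $L^2$ metric, and estimate its
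variation with the background geometry. Theorems \ref{T:rods}, \ref{T:higgs}
and \ref{T:positions} are then proved in sections \ref{S:zonal},
\ref{S:smooth} and \ref{S:positions}, respectively.

\section{General framework: The K\"ahler potential}\label{S:potential}

We represent a configuration by a nonzero polynomial
$s(z)=\sum_{j=0}^Ns_jz^j$, regarded as a section of $\mathcal{O}(N)$. By a
\emph{potential} we mean a plurisubharmonic function $Q\not\equiv-\infty$ on
$\C^{N+1}\setminus\{0\}$ such that $Q(cs)=Q(s)+M\log|c|^2$. Let $\MA(Q)$ be its
non-pluripolar Monge--Amp\`ere measure on $\CP^N$, divided by $M^N$. On an open
set where $Q$ is smooth, this measure is $M^{-N}(dd^cQ)^N$. Put
\[
  \lambda_j=\log|s_j|^2,\qquad
  \Delta=\Bigl\{m\in[0,\infty)^{N+1}:\sum_jm_j=M\Bigr\}.
\]

The four parts of the next theorem can be found in \cite{Kiselman}, \cite{WN},
\cite[Theorems 2.3 and 3.8]{DDL} and \cite{CGSZ}, respectively.

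\begin{thm}\label{T:pluri}
\leavevmode
\begin{enumerate}
\item\label{P:kiselman} If $\Theta(s,\zeta)$ is plurisubharmonic for $s\ne0$ and
  $\Re\zeta>0$, and does not depend on $\operatorname{Im}\zeta$, then
  $\inf_\zeta\Theta(s,\zeta)$ is plurisubharmonic or identically $-\infty$.
\item\label{P:monotone} If two potentials satisfy $Q\le Q'+C$, then
  $\int\MA(Q)\le\int\MA(Q')$.
\item\label{P:envelope} Let $K$ be the potential of a smooth K\"ahler form, and
  let $Q$ be any potential. Let $\widehat Q$ be the upper semicontinuous
  regularization of the supremum of all potentials $Q'\le K$ such that
  $Q'\le Q+C$ for some $C$. Then $\int\MA(\widehat Q)=\int\MA(Q)$ and
  $\MA(\widehat Q)\le\mathbf 1_{\{\widehat Q=K\}}\MA(K)$.
\item\label{P:toric} If $\Delta'\subseteq\Delta$ is nonempty, compact and
  convex, then $\max_{m\in\Delta'}m\cdot\lambda$ is a potential, with
  Monge--Amp\`ere mass $\operatorname{vol}(\Delta')/\operatorname{vol}(\Delta)$.
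\end{enumerate}
\end{thm}

In local computations we identify a $2$-form with its density with respect to
$dv$. Put
\[
  \kappa=\tau+\Ric\tau,\qquad\text{where }\Ric\tau=-dd^c\log\tau.
\]
Then $\kappa$ has mass $\Lambda$, and $\kappa=\Lambda\omega$ in the round case.
Equation \eqref{E:taubes} becomes
\begin{equation}\label{E:liouville}
  dd^c\log\rho=D+\rho-\kappa.
\end{equation}
We will consider \eqref{E:liouville} for an arbitrary smooth positive form
$\kappa$ of mass $\Lambda$.

Write $\kappa=dd^cw$, with $w-\Lambda\log(1+|z|^2)$ smooth on $\Sph$. Let
$\chi_0=M\log(1+|z|^2)$, and for $\chi=\chi_0+\eta$ with $\eta\in H^1(\Sph)$
define
\[
  I(\chi)=\frac12\int|\eta_z|^2\,dv-M\omega(\eta),\qquad
  K(s,w)=\min_\chi\Bigl[\int|s|^2e^{\chi-w}\,dv+I(\chi)\Bigr].
\]
The functional is strictly convex in $\chi$, and its Euler--Lagrange equation is
\begin{equation}\label{E:euler}
  \chi_{z\bar z}=|s|^2e^{\chi-w}=:\rho,
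\end{equation}
which is equivalent to \eqref{E:liouville}. A smooth solution exists by
\cite{KaWa}. It depends smoothly on $(s,w)$, because the linearized operator
$-\partial_z\partial_{\bar z}+\rho$ is invertible. Shifting $\chi$ by a constant
shows that $K(cs,w)=K(s,w)+M\log|c|^2$.

Let $\dot s$ be a polynomial of degree at most $N$, and let $F:\Sph\to\C$ be
smooth. Along the complex line
$\zeta\mapsto(s+\zeta\dot s,\,w+2\Re(\zeta F))$ we have, at $\zeta=0$,
\begin{equation}\label{E:first}
  \partial_\zeta K=\rho(\dot s/s-F).
\end{equation}
By \eqref{E:euler}, the function $\xi=\partial_\zeta\chi$ satisfies
\begin{equation}\label{E:linearized}
  \xi_{z\bar z}=\rho\cdot(\dot s/s-F+\xi).
\end{equation}
Differentiating \eqref{E:first} in $\bar\zeta$ gives
$\rho\bigl((\dot s/s-F)\overline{(\dot s/s-F+\xi)}\bigr)$. An integration by
parts using \eqref{E:linearized} then shows that the Levi form of $K$ is
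\begin{equation}\label{E:levi}
  \Lev(\dot s,F):=\partial_\zeta\partial_{\bar\zeta}K
  =\min_\xi\Bigl[\rho\bigl(|\dot s/s-F+\xi|^2\bigr)+\int|\xi_{\bar z}|^2\,dv\Bigr],
\end{equation}
since \eqref{E:linearized} is the equation for the minimizer.

When $F=0$, the two terms in \eqref{E:levi} are $1/(4\pi)$ times the squared
$L^2$ norms of the variations of the Higgs field and the gauge field. The real
and imaginary parts of \eqref{E:linearized} are then the linearized vortex
equation and the condition of orthogonality to gauge transformations. Hence, up
to a constant factor, $\Omega=dd^c_sK$ is the K\"ahler form of the $L^2$ metric.
In particular,
\[
  \text{the distribution of the vortex gas is }\MA\bigl(K(\cdot,w)\bigr).
\]

Put $S(F)=\Lev(0,F)$. Since $\int|\xi_z|^2dv=\int|\xi_{\bar z}|^2dv$, we have
$S(F)=S(\bar F)$. Thus $S$ is the Hermitian extension of the real Hessian of $K$
in $w$. We write
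$\inprod{\partial F}{\partial G}_\kappa=F_z\overline{G_z}/\kappa$, and use the
same notation on $(\CP^N,\Omega)$, where $\rho(F)$ is regarded as a function of
the configuration. By \eqref{E:first}, the mixed term of $\Lev(\dot s,F)$ is
$-2\Re\bigl(\partial\rho(\bar F)[\dot s]\bigr)$, and so
\begin{equation}\label{E:schur}
  \min_{\dot s}\Lev(\dot s,F)=S(\bar F)-|\partial\rho(\bar F)|^2_\Omega.
\end{equation}

The following lemma underlies all of our results. It holds for every
configuration, including those with coincident vortices.

\begin{lemma}\label{T:key}
  Let $F:\Sph\to\C$ be smooth, and let $a=F_{\bar z}/\kappa$. Then
  \[
    0\le\rho\bigl(|F_{\bar z}|^2/\kappa\bigr)-\min_{\dot s}\Lev(\dot s,F)
    \le\rho\bigl(|a_{\bar z}|^2\bigr).
  \]
\end{lemma}

Here $a\,\partial_z$ is a smooth vector field, so both integrands are smooth
functions on $\Sph$.

\begin{proof}
Let $h=e^{\chi-w}$. Given $\dot s$ and $\xi$, put $\varphi=\dot s+s(\xi-F)$ and
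$Y=\xi_{\bar z}$. Then
\begin{equation}\label{E:constraint}
  \varphi_{\bar z}-sY=-sF_{\bar z}.
\end{equation}
Conversely, every $(0,1)$-form on $\Sph$ is $\bar\partial$-exact. So any $L^2$
section $\varphi$ of $\mathcal O(N)$ and $L^2$ form $Y\,d\bar z$ that solve
\eqref{E:constraint} weakly arise in this way. Therefore
$\min_{\dot s}\Lev(\dot s,F)$ is the minimum of $\int(h|\varphi|^2+|Y|^2)\,dv$
subject to \eqref{E:constraint}.

The weak form of \eqref{E:constraint} says that, for every smooth section
$\beta$ of $\mathcal O(N)\otimes T^{1,0}\Sph$, the inner product of
$(\varphi,Y)$ with $\bigl(h^{-1}(h\beta)_z,\ \bar sh\beta\bigr)$ equals
$\int h\kappa\,sa\bar\beta\,dv$. Since $-(\log h)_{z\bar z}=\kappa-\rho$, two
integrations by parts give the Bochner--Kodaira identity
\[
  \int h^{-1}|(h\beta)_z|^2\,dv
  =\int h\bigl(|\beta_{\bar z}|^2+(\kappa-\rho)|\beta|^2\bigr)\,dv.
\]
The second component of the test vector has squared norm
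$\int h\rho|\beta|^2dv$, which cancels the term in $\rho$. Hilbert space duality
now gives
\[
  \min_{\dot s}\Lev(\dot s,F)
  =\sup_\beta\int h\bigl(2\kappa\Re(sa\bar\beta)-\kappa|\beta|^2-|\beta_{\bar z}|^2\bigr)\,dv.
\]
Dropping the last term bounds this above by
$\int h\kappa|sa|^2dv=\rho(|F_{\bar z}|^2/\kappa)$. Taking $\beta=sa$ bounds it
below by $\rho(|F_{\bar z}|^2/\kappa)-\rho(|a_{\bar z}|^2)$.
\end{proof}

\section{Convex zonal statistics of the Higgs field}\label{S:zonal}

In this section the metric is round, and $N$, $A$ and a smooth convex function
$g$ are fixed. Constants $C$ may depend on all three, but not on $s$ or $t$.

Let $y=\log|z|^2$. For $t\ge0$ define
\begin{gather*}
  V_t(x)=x\log x+(\Lambda-x)\log(\Lambda-x)-\Lambda\log\Lambda+tg(x),\\
  w_t(y)=\max_{0\le x\le\Lambda}\bigl[xy-V_t(x)\bigr].
\end{gather*}
The maximizer $x_t=\partial_yw_t$ is determined by
$|z|^2=x_te^{tg'(x_t)}/(\Lambda-x_t)$. It follows that $\kappa_t=dd^cw_t$ is a
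smooth positive form on $\Sph$, and that $x_t$ pushes it forward to Lebesgue
measure on $[0,\Lambda]$. At $t=0$ we have $\kappa_0=\Lambda\omega$ and $x_0=x$.
Let $K_t=K(\cdot,w_t)$, and let $\rho_t$ be the corresponding solution of
\eqref{E:euler}.

Differentiating the Legendre transform gives
\[
  \kappa_t=\frac1{V_t''|z|^2},\qquad
  \partial_tw_t=-g,\qquad
  \partial_t^2w_t=\frac{(g')^2}{V_t''},
\]
where the right sides are evaluated at $x_t$. In particular, by \eqref{E:first},
\begin{equation}\label{E:speed}
  \partial_tK_t\big|_{t=0}=\rho\bigl(g(x)\bigr).
\end{equation}
For $F=\partial_tw_t$ we find that
\[
  |F_{\bar z}|^2/\kappa_t=\partial_t^2w_t,\qquad
  a=-zg',\qquad |a_{\bar z}|=g''/V_t''.
\]
Regard $K_t(s)$ as a function of $(s,\zeta)$, where $t=2\Re\zeta$. Its Levi form
in the direction $(\dot s,1)$ is $\Lev(\dot s,F)-\rho_t(\partial_t^2w_t)$. Let
$b$ be any continuous function such that
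\begin{equation}\label{E:b}
  \rho_t\bigl((g''/V_t'')^2(x_t)\bigr)\le b(t)\qquad\text{for all $s$ and $t$.}
\end{equation}
Then Lemma \ref{T:key} yields
\begin{equation}\label{E:almost}
  -b(t)\le\min_{\dot s}\bigl[\Lev(\dot s,F)-\rho_t(\partial_t^2w_t)\bigr]\le0.
\end{equation}

The hard rods appear in the behavior of $K_t$ for large $t$. For $m\in\Delta$,
let $\mathcal H(m)$ be the value of $H(g)$ when the $N+1$ gaps left by the rods
have lengths $m_0,\dots,m_N$. Explicitly,
\begin{equation}\label{E:concave}
  \mathcal H(m)=\int_1^{\Lambda-1}g-\sum_{j=1}^N\int_0^1g(m_0+\dots+m_{j-1}+j+r)\,dr.
\end{equation}
Thus $\mathcal H$ is concave, and $H(g)$ has the distribution of $\mathcal H(m)$
for $m$ uniform in $\Delta$.

\begin{lemma}\label{T:tropical}
  For all $s\ne0$ and $t\ge0$,
  \[
    -C\le K_t(s)-\max_{m\in\Delta}\bigl[m\cdot\lambda+t\mathcal H(m)\bigr]\le C+M\log(1+t).
  \]
\end{lemma}

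\begin{proof}
For $0\le r\le M$, let $W(r)=\max_j[\lambda_j+V_t(r+j+1)]$. Since $g$ is convex,
the largest index that maximizes $\lambda_j+tg(r+j+1)$ is nondecreasing in $r$.
Since $V_0$ is bounded, \eqref{E:rods} shows that $\int_0^MW\,dr$ differs by at
most $C$ from the maximum in the statement.

Suppose that $\chi$ is a convex function of $y$ with $\chi-\chi_0$ bounded, and
let $\chi^*$ be its Legendre transform. Then
\begin{equation}\label{E:energy}
  I(\chi)=\int_0^M(\chi^*-\chi_0^*)\,dr.
\end{equation}
Indeed, both sides vanish at $\chi_0$ and have first variation
$-\int\delta\chi\,\chi''dy$, and the nonsmooth case follows by uniform
approximation. For such $\chi$ put
\[
  \Gamma(y)=\chi(y)+\max_j(\lambda_j+jy)+y-w_t(y).
\]
Its slope lies between $1-x_t$ and $\Lambda-1-x_t$. Taking Legendre transforms
shows that, for any constant $c$,
\begin{equation}\label{E:obstacle}
  \Gamma\le c\text{ on }\R\quad\Longleftrightarrow\quad\chi^*\ge W-c\text{ on }[0,M].
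\end{equation}

For the upper bound, choose $\chi$ with $\chi^*=W$. Then $\Gamma\le0$. For
$|y|\ge C(1+t)$, the point $x_t$ is within $1/2$ of an endpoint of
$[0,\Lambda]$, so $\Gamma$ decreases in $|y|$ at rate at least $1/2$ there.
Hence
\[
  \int|s|^2e^{\chi-w_t}dv\le(N+1)\int e^\Gamma dy\le C(1+t).
\]
Using $\chi-\log(1+t)$ as a trial function in the definition of $K_t$ gives the
upper bound.

For the lower bound, let $\chi$ be the average of the true minimizer over the
circles $|z|=\text{const}$. It is convex in $y$, because the minimizer is
subharmonic. Since $I$ is convex and rotation invariant, $K_t\ge M+I(\chi)$. By
Mahler's inequality, the circular average of $\log|s|^2$ is at least
$\max_j(\lambda_j+jy)-N\log4$. Jensen's inequality therefore gives
\[
  M=\int\rho_t\,dv\ge4^{-N}\int e^\Gamma dy.
\]
As $\Gamma$ is $\Lambda$-Lipschitz, this forces $\Gamma\le C$. The lower bound
now follows from \eqref{E:obstacle} and \eqref{E:energy}.
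\end{proof}

We prove Theorem \ref{T:rods} in a more flexible form, which is used again in
section \ref{S:positions}.

\begin{prop}\label{T:coupling}
  Suppose that $b$ satisfies \eqref{E:b} and that
  $\eps=\int_0^\infty b(t)\,dt$ is finite. Then there is a coupling for which
  $H(g)\le\rho(g(x))\le H(g)+\eps$ almost surely.
\end{prop}

\begin{proof}
By the quantile coupling, it suffices to prove that, for every $c\in\R$,
\begin{equation}\label{E:tails}
  \Prob\bigl[\rho(g(x))>c+\eps\bigr]\le\Prob\bigl[H(g)\ge c\bigr]
  \le\Prob\bigl[\rho(g(x))\ge c\bigr].
\end{equation}
Let $Q_c=\max\{m\cdot\lambda: m\in\Delta,\ \mathcal H(m)\ge c\}$. Unless this
set is empty, Theorem \ref{T:pluri}(\ref{P:toric}) shows that $Q_c$ is a
potential of mass $\Prob[H(g)\ge c]$.

For the first inequality, define $e(t)$ by $e''=b$ and $e(0)=e'(0)=0$, so that
$e(t)\le\eps t$. By the lower bound in \eqref{E:almost}, $K_t+e(t)$ is
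plurisubharmonic in $(s,\zeta)$. In particular it is convex in $t$. For
$\delta>0$ put
\[
  Q=\inf_{t>0}\bigl[K_t+e(t)-(c+\eps+\delta)t\bigr].
\]
By convexity and \eqref{E:speed}, $Q=K_0$ on the open set
$O=\{\rho(g(x))>c+\eps+\delta\}$. We may assume that $O$ is nonempty, and then
$Q$ is a potential by Theorem \ref{T:pluri}(\ref{P:kiselman}). Since
$\mathcal H$ is concave, Lemma \ref{T:tropical} and the minimax theorem give
\[
  Q\le C_\delta+\inf_{t>0}\max_{m\in\Delta}\bigl[m\cdot\lambda+t(\mathcal H(m)-c)\bigr]
  =C_\delta+Q_c.
\]
This holds wherever all $s_j\ne0$, and hence everywhere. By Theorem
\ref{T:pluri}(\ref{P:monotone}),
\[
  \Prob[O]\le\int\MA(Q)\le\Prob[H(g)\ge c].
\]
Letting $\delta\to0$ proves the first inequality in \eqref{E:tails}.

For the second, we may assume that $Q_c\not\equiv-\infty$. Let $Q'\le K_0$ be a
potential with $Q'\le Q_c+C'$ for some $C'$. We claim that $Q'+ct\le K_t$ for
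all $t\ge0$. By Lemma \ref{T:tropical}, $Q'+ct-K_t$ is bounded above. For
$\delta>0$, the function
\[
  Q'+ct-K_t-\delta\log(1+t)
\]
is upper semicontinuous on $\CP^N\times[0,\infty)$, is nonpositive at $t=0$, and
tends uniformly to $-\infty$ as $t\to\infty$. Suppose that it had a positive
maximum. At the maximum point, the smooth function $K_t+\delta\log(1+t)-ct$ plus
a constant would touch the plurisubharmonic function $Q'$ from above, so its
Levi form in $(s,\zeta)$ would be nonnegative. This contradicts the upper bound
in \eqref{E:almost}, because $\log(1+t)$ has negative second derivative. Letting
$\delta\to0$ proves the claim.

Consequently the envelope in Theorem \ref{T:pluri}(\ref{P:envelope}), formed
with $K=K_0$, satisfies $\widehat{Q_c}+ct\le K_t$. Wherever $\widehat{Q_c}=K_0$,
we therefore have $\rho(g(x))\ge c$ by \eqref{E:speed}. Hence
\[
  \Prob[H(g)\ge c]=\int\MA(\widehat{Q_c})\le\Prob\bigl[\widehat{Q_c}=K_0\bigr]
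  \le\Prob\bigl[\rho(g(x))\ge c\bigr].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rods}]
Let $\theta=\max g''/V_0''$, and note that $1/V_0''=x(\Lambda-x)/\Lambda$. Then
$g''/V_t''\le\theta/(1+t\theta)$. Since $\rho_t$ has mass $M$, we may take
$b(t)=M\theta^2/(1+t\theta)^2$ in Proposition \ref{T:coupling}. The integral of
this function is $M\theta$.
\end{proof}

\section{Smooth statistics of the Higgs field}\label{S:smooth}

We first lift flows on the sphere to flows on the moduli space.

\begin{lemma}\label{T:transport}
  Let $(\Phi_t)_{0\le t\le1}$ be a smooth isotopy of $\Sph$ starting at the
  identity. Let $\rho$ and $\rho'$ be the random measures associated with
  $\kappa=\Lambda\omega$ and $\kappa'=\Lambda(\Phi_1)_*\omega$, respectively.
  They can be coupled so that, for every smooth $f:\Sph\to\R$,
  \[
    \bigl|\rho'(f)-\rho(f\circ\Phi_1)\bigr|\le C\norm{f}_{C^2}\frac M\Lambda.
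  \]
  The constant depends only on the isotopy, and is uniform over compact smooth
  families of isotopies.
\end{lemma}

\begin{proof}
Let $\omega_t=(\Phi_t)_*\omega$, and let $Z_t$ be the vector field generating
$\Phi_t$. Since every $(0,1)$-form on $\Sph$ is $\bar\partial$-exact, there are
smooth complex functions $k_t$ such that
$Z_tf=-\Re\inprod{\partial f}{\partial k_t}_{\omega_t}$ for all real $f$. On any
K\"ahler manifold, Cartan's formula shows that the Lie derivative of the
K\"ahler form along a field defined in this way is $-dd^c\Re k_t$. Hence
$\partial_t\omega_t=dd^c\Re k_t$.

In this proof only, let $\kappa_t=\Lambda\omega_t$ and $h_t=\Lambda k_t$, and
choose potentials $w_t$ of $\kappa_t$ with $\partial_tw_t=\Re h_t$. Let $\rho_t$
and $\Omega_t$ be the associated measures and K\"ahler forms. By
\eqref{E:first},
\[
  \partial_t\Omega_t=-dd^c\Re\rho_t(h_t).
\]
Let $\Psi_t$ be the flow on $\CP^N$ whose generator acts on real functions by
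\[
  \Theta\longmapsto\Re\inprod{\partial\Theta}{\partial\rho_t(h_t)}_{\Omega_t}.
\]
The same formula for the Lie derivative gives $\Psi_t^*\Omega_t=\Omega_0$. So
$\Psi_1$ couples the two gases.

Let $f_t=f\circ\Phi_1\circ\Phi_t^{-1}$, so that
$\partial_tf_t=\Re\inprod{\partial f_t}{\partial h_t}_{\kappa_t}$. For a fixed
configuration and a fixed real function $f$, \eqref{E:first} gives
$\partial_t\rho_t(f)=-\Re S(f,h_t)$, where $S(\cdot,\cdot)$ is the polarization
of $S$. Therefore
\[
  \frac{d}{dt}\bigl[\rho_t(f_t)\circ\Psi_t\bigr]=\Re q(f_t,h_t)\circ\Psi_t,
\]
where $q(\cdot,\cdot)$ is the polarization of
\[
  q(F)=\rho_t\bigl(|\partial F|^2_{\kappa_t}\bigr)-S(F)+|\partial\rho_t(F)|^2_{\Omega_t}.
\]
By \eqref{E:schur} and Lemma \ref{T:key}, both applied to $\bar F$,
\[
  0\le q(F)\le CM\Lambda^{-2}\norm{F}_{C^2}^2.
\]
The Cauchy--Schwarz inequality gives $|q(f_t,h_t)|\le C\norm{f}_{C^2}M/\Lambda$,
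and the lemma follows by integrating in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higgs}]
Suppose first that $\mu=\omega$. The gas is then rotation invariant, so
$\E X(f)=0$.

We begin with $f=G(x/\Lambda)$, where $G$ is smooth and convex on $[0,1]$. Let
$g(x)=G(x/\Lambda)$ and $\delta_j=T_{(j)}/M-j/(N+1)$. Taylor expansion in
\eqref{E:concave} gives a deterministic number $H_0$ such that
\[
  H(g)-H_0=-\frac M\Lambda\sum_{j=1}^N\Bigl[G'\Bigl(\frac j{N+1}\Bigr)+O(N^{-1})\Bigr]\delta_j
  +O\Bigl(\frac{M^2}{\Lambda^2}\sum_{j=1}^N\delta_j^2\Bigr),
\]
with implied constants at most $C\norm{G}_{C^2}$. The uniform quantile process
$\sqrt N\delta_{\lceil Nr\rceil}$ converges to a Brownian bridge $B_r$, and its
supremum has bounded moments of all orders. Moreover $\int_0^1G'(r)B_r\,dr$ has
variance $\int_0^1G^2-(\int_0^1G)^2=\var_\omega f$. The error in Theorem
\ref{T:rods} is at most $M\norm{G''}_\infty/(4\Lambda)$, which is negligible on
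the scale $M\sqrt N/A$. Thus all moments of $X(f)$ converge to those of the
stated Gaussian distribution, and
\begin{equation}\label{E:crude}
  \E X(f)^2\le C\norm{G}_{C^2}^2.
\end{equation}

An arbitrary smooth $G$ is a difference $G_1-G_2$ of convex functions whose
$C^2$ norms are at most $C\norm{G}_{C^2}$. So \eqref{E:crude} still holds. The
$k$th moment of the statistic for $\alpha G_1+\beta G_2$ is a homogeneous
polynomial of degree $k$ in $(\alpha,\beta)$. It converges to the Gaussian
moment when $\alpha,\beta\ge0$, and hence for all $\alpha,\beta$. This proves
the theorem for smooth zonal functions, with convergence of moments.

By rotation invariance and Schur's lemma,
\[
  \E X(f)^2=\sum_{\ell\ge1}\norm{f_\ell}_2^2\,\E X(Y_\ell)^2,
\]
where $Y_\ell$ is the normalized zonal harmonic of degree $\ell$. Each
$\E X(Y_\ell)^2$ tends to $1$, and by \eqref{E:crude} it is bounded by a
polynomial in $\ell$, uniformly in $N$. Therefore
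\begin{equation}\label{E:variance}
  \E X(f)^2\longrightarrow\var_\omega f\qquad\text{for every smooth }f.
\end{equation}

Now let $f$ be smooth and let $\delta>0$. There are a smooth zonal function
$\tilde f$ and an $\omega$-preserving diffeomorphism $\Phi$, isotopic to the
identity, such that $\|f-\tilde f\circ\Phi\|_2<\delta$. To see this, take
$\tilde f$ close in $L^2$ to the monotone zonal rearrangement of $f$, and divide
$\Sph$ into small topological discs of equal area. The cells can be permuted so
that the values of $f$ and $\tilde f$ nearly match in $L^2$. Inside the cells,
choose smooth closed discs of equal area that cover almost all of the sphere.
Any permutation of these discs is realized by an isotopy, and by Moser's theorem
\cite{Moser} the resulting map can be taken to preserve area.

By Lemma \ref{T:transport}, $X(\tilde f\circ\Phi)$ can be coupled with
$X(\tilde f)$ up to an error $O(N^{-1/2})$. So it has a Gaussian limit with
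variance $\var_\omega(\tilde f\circ\Phi)$. By \eqref{E:variance},
$\limsup\E X(f-\tilde f\circ\Phi)^2\le\delta^2$. Letting $\delta\to0$ completes
the round case.

For general $\mu$, the form $\kappa/\Lambda=(A\mu+\Ric\mu)/(A+2)$ depends
smoothly on $1/A$ and equals $\mu$ at $1/A=0$. In particular it is positive for
large $A$. Moser's construction provides isotopies $\Phi^A_t$, depending
smoothly on $1/A$, with $(\Phi_1^A)_*\omega=\kappa/\Lambda$. We have
$\|f\circ\Phi_1^A-f\circ\Phi_1^\infty\|_\infty=O(1/A)$. So Lemma
\ref{T:transport} couples $X(f)$, up to an error $O(N^{-1/2})$, with the round
statistic of the fixed function $f\circ\Phi_1^\infty$. Since
$(\Phi_1^\infty)_*\omega=\mu$, the theorem follows.
\end{proof}

\section{Statistics of the vortex positions}\label{S:positions}

In this section the metric is round and $N/A$ stays in a compact subset of
$(0,1)$. The constants $c,C>0$ depend only on that subset. By \eqref{E:taubes},
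for smooth $f$,
\begin{equation}\label{E:transfer}
  D(f)-N\omega(f)=-\bigl(\rho(f)-M\omega(f)\bigr)+\int u\,dd^cf.
\end{equation}
We therefore need to bound $u$, which can be very negative where the vortices
are densely packed.

For points $p,q$ of the unit sphere, let $x_p(q)=\Lambda|p-q|^2/4$. This is the
function $x$ centered at $p$, and $\sqrt{x_p(q)}$ is a metric. For $a\le\Lambda$,
the cap $B(p,a)=\{x_p\le a\}$ has $\omega$-measure $a/\Lambda$. Put
\[
  g_a(x)=(1+x/a)^{-3}.
\]
The following lemma extends the comparison with hard rods down to the scale of
one vortex.

\begin{lemma}\label{T:local}
  For $1\le a\le\Lambda$,
  \[
    \var\rho\bigl(g_a(x)\bigr)\le Ca
    \qquad\text{and}\qquad
    \Prob\bigl[\rho(g_a(x))<ca\bigr]\le e^{-a}.
  \]
\end{lemma}

\begin{proof}
We use the notation of section \ref{S:zonal} with $g=g_a$, and put
$\gamma=1/V_t''$. Since $\kappa_t=\gamma/|z|^2$ and
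$\partial_y=\gamma\,\partial_x$, we have
$dd^c\log\kappa_t=\gamma''(x_t)\kappa_t$. Evaluating \eqref{E:liouville} at a
maximum of $\rho_t/\kappa_t$ gives
\[
  \rho_t\le(1+\max\gamma'')\kappa_t.
\]
For $t>0$ we can write $\gamma=\gamma_0\gamma_1/(\gamma_0+\gamma_1)$, where
$\gamma_0=x(\Lambda-x)/\Lambda$ and $\gamma_1=1/(tg_a'')$. This expression is
increasing and jointly concave in $(\gamma_0,\gamma_1)$. Since $\gamma_0$ is
concave and $\gamma_1$ is a multiple of $(a+x)^5$,
\[
  \gamma''\le\frac{\gamma_0^2\gamma_1''}{(\gamma_0+\gamma_1)^2}
  \le\frac{\gamma_0}4\,\frac{\gamma_1''}{\gamma_1}
  \le\frac{5x}{(a+x)^2}\le2.
\]
For $t=0$ we have $\gamma''<0$. Hence \eqref{E:b} holds with
$b(t)=3\int_0^\Lambda(g_a''/V_t'')^2dx$, and
\[
  \int_0^\infty b(t)\,dt=3\int_0^\Lambda\gamma_0\,g_a''\,dx\le3\int_0^\infty xg_a''\,dx=3.
\]
By Proposition \ref{T:coupling}, it is enough to prove both claims for $H(g_a)$.

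Since $g_a$ is convex and decreasing, omitting $T_i$ from the count $J$ in
\eqref{E:rods} changes $H(g_a)$ by at most
$\int_{T_i}^\infty|g_a'|=g_a(T_i)$. The Efron--Stein inequality gives
\[
  \var H(g_a)\le N\,\E g_a(T_1)^2\le Na/M.
\]
Next let $a'=\min\{a,M\}\ge ca$. The variable $J(a')$ is binomial with mean at
most $Ca$, so $J(a')\le C'a$ with probability at least $1-e^{-a}$. On that
event, $H(g_a)\ge a'g_a(a+C'a+1)\ge ca$.
\end{proof}

\begin{lemma}\label{T:u}
  For every $p\in\Sph$, $\E\,u(p)^2\le C$.
\end{lemma}

\begin{proof}
Fix a large constant $L\ge\log(A/M)$. Since $\int e^u\tau=M$, the closed set
$\{u\ge-L\}$ is nonempty. Let $R(p)$ be the minimum of $x_p$ on this set. If
$R(p)>La$, then, since $\rho=e^u\tau\le\kappa$,
\[
  \rho\bigl(g_a(x_p)\bigr)\le\tfrac12(e^{-L}+L^{-2})a.
\]
For large $L$, Lemma \ref{T:local} therefore shows that
$\Prob[R(p)>r]\le Ce^{-cr}$ for all $r\ge0$.

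We claim that if $a\ge1$ and $R(p)\le a$, then
\begin{equation}\label{E:cap}
  \int_{B(p,a)}u^2\,d\omega\le Ca^3/\Lambda.
\end{equation}
Suppose first that $a\le\Lambda/8$. Center the coordinate $z$ at a point of
$B(p,a)$ where $u\ge-L$. Then $B(p,a)$ lies in the disc $|z|^2\le8a/\Lambda$.
The function $u+A\log(1+|z|^2)-32a$ is subharmonic and nonpositive on the disc
of twice the radius, and is at least $-L-32a$ at the center. By the Riesz
decomposition, its mean square on the smaller disc is at most $C(L+32a)^2$,
which gives \eqref{E:cap}. If $a>\Lambda/8$, we use instead the global bound
$\norm{u-\max u}_2\le CA$, which follows from $dd^cu\ge-A\omega$ and Green's
formula.

For $a=2,4,8,\dots$ let $E_a=\{q:a/2<R(q)\le a\}$, and let $E_1=\{R\le1\}$. Only
values $a\le2\Lambda$ occur. Cover $\Sph$ by $O(\Lambda/a)$ fixed caps
$B(p,a/16)$. If such a cap meets $E_a$, the triangle inequality gives
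$R(p)\le2a$, and also $R(p)>a/5$ when $a\ge2$. By \eqref{E:cap},
\[
  \E\int_{E_a}u^2\,d\omega\le Ca^2e^{-ca}.
\]
Summing over $a$ and using rotation invariance proves the lemma.
\end{proof}

Let $\sigma_\ell^2=\var D(Y_\ell)$. Each vortex is uniformly distributed, so
$\E D(f)^2\le N^2\norm{f}_2^2$. Thus $f\mapsto D(f)$ is continuous on
$L^2(\omega)$, and Schur's lemma gives
\begin{equation}\label{E:spectrum}
  \var D(f)=\sum_{\ell\ge1}\sigma_\ell^2\norm{f_\ell}_2^2
  \qquad\text{for all }f\in L^2(\omega).
\end{equation}

\begin{prop}\label{T:spectrum}
  For every $L\ge1$, $\displaystyle\sum_{1\le\ell\le L}(2\ell+1)\sigma_\ell^2\le CNL^2$.
\end{prop}

\begin{proof}
Let $G_a=g_a(x)$ for $1\le a\le\Lambda$, and let $G_a=\mathbf 1_{\{x\le a\}}$
for $0<a<1$. We first show that $\var D(G_a)\le Ca$.

For $a\ge1$ we have $dd^cG_a=(\gamma_0g_a')'(x)\,\kappa$, whose total variation
is at most $2$. So the bound follows from \eqref{E:transfer} and Lemmas
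\ref{T:local} and \ref{T:u}. In particular $\E D(G_1)^2\le C$.

For $a<1$, let $\Pi$ be the number of ordered pairs $(i,j)$ with
$x_{z_i}(z_j)\le4$, including those with $i=j$. Averaging over the center of the
test function gives
\[
  \E D(G_1)^2\ge\frac c\Lambda\,\E\Pi
  \qquad\text{and}\qquad
  \E D(G_a)^2\le\frac a\Lambda\,\E\Pi.
\]
Hence $\E D(G_a)^2\le Ca$ in this case too.

For all $0<a\le\Lambda$ we have $\omega(G_a)\ge ca/\Lambda$ and
$\omega(xG_a)\le Ca^2/\Lambda$. The Legendre polynomials satisfy
$P_\ell(1-2x/\Lambda)\ge1-\ell(\ell+1)x/\Lambda$. Choose $a=c_0\Lambda/L^2$ with
$c_0$ small. Then $\norm{(G_a)_\ell}_2^2\ge c(2\ell+1)(a/\Lambda)^2$ for every
$\ell\le L$, and \eqref{E:spectrum} gives
\[
  \sum_{1\le\ell\le L}(2\ell+1)\sigma_\ell^2\le C\Lambda^2/a\le CNL^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:positions}]
If $f$ is smooth, the last term of \eqref{E:transfer} has bounded second moment
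by Lemma \ref{T:u}. Since $M/A\to1-n$, both assertions follow from Theorem
\ref{T:higgs} and \eqref{E:variance}.

For general $f$, \eqref{E:spectrum} and Proposition \ref{T:spectrum} give
\[
  \frac1N\var D\Bigl(\sum_{\ell\ge2^j}f_\ell\Bigr)
  \le C\sum_{k\ge j}2^k\max_{2^k\le\ell<2^{k+1}}\norm{f_\ell}_2^2.
\]
By \eqref{E:regularity}, the right side tends to $0$ as $j\to\infty$, uniformly
in $N$. The theorem follows from the smooth case applied to
$\sum_{\ell<2^j}f_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:counts}]
We verify \eqref{E:regularity} for $f=\mathbf 1_U$. Let $\nu_1,\nu_2,\nu_3$ be
the derivatives of $f$ along the infinitesimal rotations about the coordinate
axes. These are signed measures on $\partial U$ with bounded density with
respect to arc length. The Laplacian is the sum of the squares of the three
rotation fields, so
\[
  \ell(\ell+1)\norm{f_\ell}_2^2
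  =(2\ell+1)\sum_{i=1}^3\iint P_\ell(p\cdot q)\,d\nu_i(p)\,d\nu_i(q).
\]
Bernstein's inequality $|P_\ell(\cos\vartheta)|\le(\ell\sin\vartheta)^{-1/2}$
bounds each double integral by $C_U\ell^{-1/2}$. Therefore
$\norm{f_\ell}_2^2\le C_U\ell^{-3/2}$, which implies \eqref{E:regularity}.
\end{proof}

\end{document}
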